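# Strategic women in a random marriage market: precise ranks, coalitions of every size, and the residual core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a uniformly random stable marriage market with $n$ men and $n$ women, in which $k$ women truncate their lists optimally. For $k=1$, Kupfer proved that the women's expected average rank is $O(\ln^4 n)$, and recently that it is $(1+o(1))\ln^2 n$. We determine this expectation up to a polynomially small additive error for every $1\le k\le n$. For $k=1$ our formula gives $H_n\ln(en/H_n^2)+O(\ln^{-2}n)$, where $H_n$ is the harmonic number. For $k\ge2$ it gives $\frac{k}{k-1}H_n+O(n^{-1/15})$. We also show that, for fixed $k$, the expected number of stable matchings that survive the manipulation is asymptotic to $n/(ek)$. The case $k=1$ was left open by Kupfer.

## 1. Introduction

There are $n$ men and $n$ women with independent, uniformly random, complete preference lists. Rank 1 is best. For a stable matching $\mu$, let

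- $r(\mu)$ be the women's average rank of their partners;
- $s(\mu)$ be the men's average rank of their partners;
- $D(\mu)$ be the fraction of women matched to their best stable partner.

Let $\mu^M$ and $\mu^W$ be the men-optimal and women-optimal stable matchings.

Fix a set $S$ of $k$ women before the preferences are drawn. Each of them truncates her list just below her best stable partner, and everyone else is truthful. The stable matchings of the reported profile form the *residual core*
$$\mathcal C_S=\{\mu\text{ stable}:\ \mu(w)=\mu^W(w)\text{ for all }w\in S\}.$$
Men-proposing deferred acceptance (DA) returns the member $\mu_S$ of $\mathcal C_S$ that is worst for the women [9, §3.1]. When $S=\{g\}$, every optimal report of $g$ gives this same outcome $\mu_g$ [7, Lemma 1]. Put $R_W=r(\mu_S)$ and $R_M=s(\mu_S)$.

### Previous results

Under truthful reporting, the women's and men's average ranks are about $n/\ln n$ and $\ln n$ (Pittel [10]).

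For $k=1$, Kupfer [6] proved $\mathbb E R_W=O(\ln^4n)$. He also proved that, for each $\delta>0$, with high probability $R_W=O(\ln^{2+\delta}n)$ and $R_M=\Omega(n/\ln^{2+\delta}n)$. His simulations suggested $\mathbb E D(\mu_g)\approx1/2$.

The best results I know are in Kupfer's paper [7] of November 2026, again for $k=1$:
$$\mathbb E R_W\sim\ln^2n,\qquad \mathbb E R_M\sim\frac n{2\ln n},\qquad \Big(\frac{R_M\ln n}{n},\frac{R_W}{\ln n}\Big)\Rightarrow(U,1/U),$$
where $U$ is uniform on $(0,1)$. That paper also proves $\mathbb P(|\mathcal C_g|=1)\to0$ and
$$n^{(\ln2)/2-o(1)}\le\mathbb E|\mathcal C_g|\le(1+o(1))e^{-1}n\ln n,$$
and it leaves the asymptotics of $\mathbb E|\mathcal C_g|$ open.

For coalitions, Ndiaye, Norin and Vetta [9] showed that $\mathbb P(\mu_S=\mu^W)$ is bounded away from 1 when $k\le(1-\delta)n$. They also showed that the smallest coalition forcing $\mu^W$, chosen after seeing the preferences, has expected size $(\frac12+o(1))\ln n$.

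### New results

Write $L=\ln n$. The notation $\tilde O(f)$ means $O(fL^C)$ for a constant $C$, uniformly in $k$. Let $A$ and $B$ each be distributed as the maximum of $n$ independent mean-one exponential variables. Thus $\mathbb EA=H_n$.

**Theorem 1 (one strategic woman).** Let $k=1$, and let $A,B,U$ be independent. Uniformly for $1\le\sigma\le n$,
$$\mathbb P(R_M\le\sigma)=\mathbb P\big(\max(B,nU/A)\le\sigma\big)+\tilde O(\sigma n^{-4/3}).\tag{1}$$
Moreover,
$$\mathbb E R_W=\mathbb E\Big[A\ln\frac{en}{AB}\Big]+\tilde O(n^{-1/3})=H_n\ln\frac{en}{H_n^2}+O(L^{-2}),\tag{2}$$
and $\operatorname{Var}R_W\sim2n$.

With $\gamma$ Euler's constant, (2) gives
$$\mathbb ER_W=L^2-2L\ln L+(1+\gamma)L-2\gamma\ln L-\gamma+O(1/L).$$
The new terms are substantial. At $n=10^4$, $H_n\ln(en/H_n^2)\approx55.3$, whereas $L^2\approx84.8$.

**Theorem 2 (coalitions of every size).** Let $1\le k\le n$ and $\varepsilon=n^{-1/14}$. Let $V$ be the maximum of $k$ independent uniform variables on $(0,1)$, independent of $A$. There is a coupling under which, with probability $1-\tilde O(\varepsilon^2)$, each of
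$$A/R_W,\qquad AR_M/n,\qquad D(\mu_S)$$
equals $V+\tilde O(\varepsilon)$. Moreover,
$$\mathbb ED(\mu_S)=\frac k{k+1}+\tilde O(\varepsilon),\qquad \mathbb ER_M=\frac{k}{k+1}\,n\,\mathbb E[1/A]+\tilde O(\varepsilon n),$$
and for every $2\le k\le n$,
$$\mathbb ER_W=\frac k{k-1}H_n+\tilde O(\varepsilon).\tag{3}$$

So a second strategic woman lowers the women's expected average rank from about $\ln^2n$ to about $2\ln n$. The case $k=1$ confirms the value $1/2$ observed in [6].

**Theorem 3 (the residual core).**

1. For fixed $k$, $\ \mathbb E|\mathcal C_S|\sim n/(ek)$.
2. Uniformly for $1\le k\le n$,
$$\mathbb P(|\mathcal C_S|=1)=\mathbb P(\mu_S=\mu^W)=\big(1+\tilde O(n^{-1/2})\big)\frac kn\,e^{1-k/n}.$$

I do not claim that the error exponents are optimal.

The proofs build on Knuth's integral [4], Pittel's first-moment method [10, 11], and the rejection process of Knuth, Motwani and Pittel [5]. As in [7], we use the uniform position of a woman's favourite among her proposers. There are two main new ingredients. The lattice of stable matchings is close to a chain (Section 4). Also, the early part of the rejection process has almost no effect on the conditional mean of $r(\mu^W)$ (Section 6).

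## 2. Estimates for all stable matchings

An event holds *quite surely* (q.s.) if it fails with probability $O(n^{-C})$ for every $C$. We discard such failure events without comment when taking expectations of variables with polynomially bounded second moments. By Chernoff's bound, a sum of independent indicators with mean $\omega$ is q.s. $\omega+\tilde O(1+\sqrt\omega)$.

### Standard facts

The following structural facts are in [3]. Write $\mu\le\nu$ if every woman weakly prefers $\nu$, or equivalently if every man weakly prefers $\mu$. The stable matchings form a lattice $\mathcal M$, in which the join gives each woman her better partner. In particular $\mu_S=\bigvee_{w\in S}\mu_w$.

For stable $\mu$, let $\operatorname{next}_\mu(m)$ be $m$'s favourite among the women who prefer him to their partners, if there is one. She is below $\mu(m)$ on his list. The *pointer graph* of $\mu$ has an arc from $m$ to the partner of $\operatorname{next}_\mu(m)$. Its cycles are the exposed rotations. *Eliminating* a cycle moves each man $m$ on it to $\operatorname{next}_\mu(m)$. This gives a stable matching, and every covering relation of $\mathcal M$ arises in this way.

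We use two published estimates, due to Pittel [10] and to Lennon and Pittel [8]:
$$\mathbb E|\mathcal M|=O(nL),\qquad \mathbb E|\mathcal M|^2=O(n^2L^2).\tag{4}$$

Generate the preferences from independent uniform scores in $[0,1]$, with smaller scores better. Man $m$ gives woman $w$ the score $\xi_{mw}$, and she gives him $\eta_{mw}$. For a matching $\mu$, let $x_m$ and $y_w$ be the scores that the agents give their partners. Put $X=\sum x_m$ and $Y=\sum y_w$. Let $N_w(\mu)$ be the number of men who weakly prefer $w$ to their partners. Its average over $w$ is $s(\mu)$.

**Lemma 4.** Q.s., every stable matching $\mu$ has the following properties, where $s=s(\mu)$. The same holds with the sexes exchanged.

- (a) $y_w=\tilde O(1/s)$ for every $w$.
- (b) $N_w(\mu)=s+\tilde O(\sqrt s)$ for every $w$.
- (c) Every man $m$ ranks $\operatorname{next}_\mu(m)$, and hence $\mu(m)$, in position $\tilde O(s)$. The position of an undefined $\operatorname{next}_\mu(m)$ is taken to be $n$.
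- (d) Every directed path or cycle in the pointer graph has $\tilde O(\sqrt n)$ vertices.

*Proof.* Let $\Pi$ be the law of the scores conditioned on the identity matching being stable. The expected number of stable matchings violating a property is $\mathbb E|\mathcal M|$ times the $\Pi$-probability that the identity violates it. By (4), it suffices to work under $\Pi$.

Under $\Pi$, the vector $(x,y)$ has density proportional to $\prod_{i\ne j}(1-x_iy_j)$. Given $(x,y)$, the pairs $(\xi_{ij},\eta_{ij})$ with $i\neq j$ are independent and uniform on $[0,1]^2\setminus([0,x_i]\times[0,y_j])$.

Given $x$, the $y_j$ are independent, with densities on $[0,1]$ proportional to
$$f_j(y)=\prod_{i\ne j}(1-x_iy),\qquad 1-Xy\le f_j(y)\le e^{2-(1+X)y}.$$
The lower bound gives $\int_0^1f_j\ge1/(2+2X)$. So $(1+X)y_j$ has density at most $2e^{2-z}$ at $z$. Hence, for an absolute $c>0$, q.s.
$$\max_j y_j\le\frac{L^2}{1+X},\qquad Y\ge\frac{cn}{1+X}.\tag{5}$$
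The same holds with the sexes exchanged. Consequently
$$\max y_j=\tilde O(Y/n),\qquad \max x_i=\tilde O(X/n),\qquad \max x_iy_j=\tilde O(1/n).\tag{6}$$
Fix such $x$ and $y$.

*(a), (b).* Man $i\ne j$ prefers woman $j$ to his partner with probability
$$\frac{x_i(1-y_j)}{1-x_iy_j}\in[x_i(1-y_j),\,x_i].\tag{7}$$
So $N_j$ has mean $X+O(L^2)$, and q.s. $N_j=X+\tilde O(\sqrt{1+X})$. Averaging over $j$ gives the same estimate for $s$. Since $s\ge1$, the quantities $s$ and $1+X$ agree up to a factor $\tilde O(1)$. This proves (b), and (a) follows from (5).

*(c).* Put $z=L^2/(1+Y)$. Suppose $x_i+z\le1$. The probability that no $j$ has both $\eta_{ij}<y_j$ and $\xi_{ij}<x_i+z$ is at most $e^{-z(Y-1)}\le e^{2-L^2}$. So q.s. the position in (c) is at most $\#\{j:\xi_{ij}\le x_i+z\}$. This bound is trivial if $x_i+z>1$. By Chernoff's bound and the exchanged form of (5), this count is q.s. $\tilde O(1+n/(1+Y))=\tilde O(1+X)=\tilde O(s)$.

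*(d).* The pointers of different men are independent. Let $W_i$ be the set of women who prefer $i$ to their partners. Given $W_i\neq\emptyset$, the woman $\operatorname{next}(i)$ is uniform in $W_i$. Thus, for $j\ne i$,
$$\mathbb P(\operatorname{next}(i)=j)=\frac{y_j(1-x_i)}{1-x_iy_j}\;\mathbb E\frac1{1+|W_i\setminus\{j\}|}\in[c_iy_j,\,3c_iy_j],$$
where $c_i=(1-x_i)\mathbb E[1/(1+|W_i|)]$. So, given that it exists, the pointer of $i$ falls in a set $Z\not\ni i$ with probability at least $\sum_{j\in Z}y_j/(3Y)$.

Call $j$ *heavy* if $y_j\ge Y/(2n)$. The heavy indices have total weight at least $Y/2$. Follow pointers from a given vertex until a vertex repeats or has no pointer. Each step that is taken lands on a heavy vertex with probability at least $1/7$. Put $\ell=\lceil L\sqrt n\rceil$. Q.s., if the walk survives $\ell$ steps, it has visited at least $\ell/8$ heavy vertices. Each further step then ends the walk with probability at least $(\ell/8-1)/(6n)$. It therefore survives $\ell$ more steps with probability $e^{-\Omega(L^2)}$. A union bound over the starting vertex finishes the proof. ∎

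Put $a=r(\mu^W)$ and $b=s(\mu^M)$.

The variable $A$ has distribution function $(1-e^{-z})^n$. Hence its density is at most 1, and q.s. $0.9L\le A\le L^2$. Each fixed negative moment of $A$ is bounded for large $n$. Also, $A$ is distributed as a sum of independent exponentials with means $1,\frac12,\dots,\frac1n$, so each fixed central moment is bounded.

**Lemma 5.** We have $\mathbb Ea\le H_n$, and there is a coupling with $a=A+\tilde O(n^{-1/2})$ q.s. The same holds for $b$.

*Proof.* We use Wilson's coupling [12]. In women-proposing DA, let each proposer draw men uniformly with replacement and skip those she has already tried. Make the draws at the jumps of a rate-$n$ Poisson process. The algorithm ends at the time $A$ when every man has been drawn. The number of draws has mean $nH_n$, and q.s. equals $nA+\tilde O(\sqrt n)$.

Exactly $na$ draws are not skipped. So $\mathbb Ea\le H_n$, and q.s. $a=\tilde O(1)$. By Lemma 4(c), q.s. every woman makes $\tilde O(1)$ proposals. While this bound holds, each draw is skipped with conditional probability $\tilde O(1/n)$. So q.s. only $\tilde O(1)$ draws are skipped. ∎

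Pittel [11] proved the following "law of hyperbola" with error $n^{-1/4+o(1)}$. We use a sharper form.

**Lemma 6.** Q.s., for every stable matching, each of $s/X$, $r/Y$ and $rs/n$ equals $1+\tilde O(n^{-1/2})$.

*Proof.* Work under $\Pi$, and fix $x$ with $\max x_i=\tilde O(X/n)$. For $y\le L^2/(1+X)$ we have $f_j(y)=e^{-Xy}(1+\tilde O(1/n))$. Larger values of $y$ carry negligible mass. So $\mathbb E[y_j\mid x]=\varphi(X)(1+\tilde O(1/n))$, where
$$\varphi(X)=\frac1X-\frac1{e^X-1}\asymp\frac1{1+X}.$$
Hoeffding's inequality, applied after truncation at $L^2/(1+X)$, gives q.s.
$$\frac{XY}n=1-\frac X{e^X-1}+\tilde O(n^{-1/2}).$$
Given $(x,y)$, the quantity $ns-n$ is a sum of independent indicators. By (6) and (7), its mean is $X(n-Y)+\tilde O(X)$. Hence q.s.
$$s=X+\frac X{e^X-1}+\tilde O\big((1+X)n^{-1/2}\big).$$

By (4), both estimates hold q.s. for all stable matchings in the unconditioned market. There, q.s. $s\ge b\ge0.8L$ by Lemma 5. This forces $X\ge0.7L$, so $X/(e^X-1)\le n^{-1/2}$. Thus $s/X$ and $XY/n$ are $1+\tilde O(n^{-1/2})$. By symmetry so is $r/Y$. ∎

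## 3. The rejection run

Fix a woman $g$. In *phase 1*, run truthful men-proposing DA one proposal at a time, with a fixed rule for choosing the proposer. This reaches $\mu^M$ after $nb$ proposals. In *phase 2*, $g$ rejects her partner and every later proposer, while the other women stay truthful. There is then always exactly one free man. The run ends when the free man has exhausted his list.

Number the proposers to $g$ as $1,\dots,K$ in order of arrival. The first $j_0=N_g(\mu^M)$ arrive in phase 1. The following fact is from [5].

**Fact.** The stable partners of $g$ are $\mu^M(g)$ and the phase-2 proposers whom she prefers to all earlier proposers. If proposer $j>j_0$ is such a man, accepting him produces the least stable matching $\nu$ that matches him to $g$.

Indeed, the run up to that point is an execution of DA with $g$'s list truncated below him. For this $\nu$ we have $N_g(\nu)=j$, and $ns(\nu)$ is the number of proposals made so far.

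Let $\mathcal G$ be generated by all lists except $g$'s, together with her phase-1 proposers and her ranking of them. It determines the run. Given $\mathcal G$, her list is uniform subject to that partial ranking. So for $\mathcal G$-measurable $j\in[j_0,K]$,
$$\mathbb P\big(N_g(\mu_g)\le j\mid\mathcal G\big)=\frac jK,\tag{8}$$
$$\mathbb E[\text{her best rank among proposers }1,\dots,j\mid\mathcal G]=\frac{n+1}{j+1}.\tag{9}$$

The next lemma is the path invariant behind rotation-finding algorithms [3]; see also [1].

**Lemma 7.** At each time $t$ in phase 2 there are a stable matching $\nu=\nu_t$ and a path $m_0,\dots,m_\ell$ in its pointer graph, with $\nu(m_0)=g$, such that:

- every man off the path is held by his $\nu$-partner;
- $m_i$ is held by $\operatorname{next}_\nu(m_i)$ for $i<\ell$;
- $m_\ell$ is free, has proposed to $\nu(m_\ell)$, and has not proposed to $\operatorname{next}_\nu(m_\ell)$.

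The sequence $\nu_t$ starts at $\mu^M$, and each change eliminates one cycle.

*Proof.* Initially take $\nu=\mu^M$ and $\ell=0$. Suppose $m_\ell$ proposes to $w$. If $w\ne\operatorname{next}_\nu(m_\ell)$, she rejects him and nothing else changes. If $w=\operatorname{next}_\nu(m_\ell)$ and $\nu(w)$ is off the path, append $\nu(w)$ to the path.

Otherwise $w=\operatorname{next}_\nu(m_\ell)=\nu(m_i)$ for some $i<\ell$. Eliminate the cycle $m_i,\dots,m_\ell$, which matches $w$ to $m_\ell$. The new path is

- $(m_\ell)$, if $i=0$;
- $(m_0,\dots,m_{i-1})$, if $i>0$ and $w$ keeps $m_\ell$;
- $(m_0,\dots,m_{i-1},m_\ell)$, if $i>0$ and $w$ keeps $m_{i-1}$.

The required pointers are correct because elimination only shrinks the set of women who prefer a given man to their partners. ∎

By Lemma 4(b,d), the following hold q.s. throughout phase 2.

- **(P1)** At time $t$, every woman has received $s(\nu_t)+\tilde O(\sqrt n)$ proposals. This is because only men on the path can add to $N_w(\nu_t)$.
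- **(P2)** At time $t$, all but $\tilde O(\sqrt n)$ women hold their $\nu_t$-partners.
- **(P3)** Each change of $\nu_t$ increases $s(\nu_t)$ by $\tilde O(\sqrt n)$.

Let $\bar\nu$ be the final $\nu_t$.

**Lemma 8.** Q.s., $n/K=\tilde O(1)$ and $r(\bar\nu)=n/K+\tilde O(n^{-1/2})$. Moreover,
$$\mathbb E[r(\bar\nu)-a]=\tilde O(n^{-1/2}),\qquad \mathbb E|n/K-a|=\tilde O(n^{-1/2}).$$

*Proof.* By Lemmas 4(c) and 5, $g$'s rank in $\mu^W$ is q.s. at most some $d=\tilde O(1)$. This rank is her best rank among her $K$ proposers. Given $\mathcal G$, it is at most $d$ with probability at most $Kd/n$. Hence q.s. $K\ge n/(2d)$. By (P1), $K=s(\bar\nu)+\tilde O(\sqrt n)$, and Lemma 6 gives the estimate for $r(\bar\nu)$.

By symmetry among the women and (9), $\mathbb Ea=\mathbb E[(n+1)/(K+1)]$. (Cai and Thomas [2] use this kind of identity for unbalanced markets.) Therefore $\mathbb Er(\bar\nu)=\mathbb Ea+\tilde O(n^{-1/2})$. Since $r(\bar\nu)\ge a$ always, both remaining claims follow. ∎

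We will use a simple observation several times. If $\mu\le\nu$, then at most $n(r(\mu)-r(\nu))$ women have different partners in the two matchings. Hence
$$0\le D(\nu)-D(\mu)\le r(\mu)-r(\nu).\tag{10}$$

**Lemma 9.** Q.s., for all $t$ in phase 2,
$$D(\nu_t)=\frac a{r(\nu_t)}+O\big(r(\bar\nu)-a\big)+\tilde O(n^{-1/2}).$$

*Proof.* Each proposal to a woman $w\ne g$ reveals a fresh score. So we may generate the run from an array of independent uniform variables $Z_{w,i}$, where $Z_{w,i}$ is $w$'s score for her $i$th proposer.

For $0\le u\le n$ and $1\le v\le n$, let $Q(u,v)$ count the women $w\neq g$ for whom the minimum of $Z_{w,1},\dots,Z_{w,v}$ has index at most $u$. Q.s., for all $u$ and $v$,
$$Q(u,v)=n\min(1,u/v)+\tilde O(\sqrt n).$$
The event counted for each woman is increasing in $u$ and decreasing in $v$.

A woman holds the same man at time $t$ and at the end exactly when her best proposal has arrived by time $t$. By (P1), the number of such women lies between two values $Q(u,v)$ with $u=s(\nu_t)+\tilde O(\sqrt n)$ and $v=s(\bar\nu)+\tilde O(\sqrt n)$. Also $n/s(\bar\nu)=\tilde O(1)$. So by (P2) and Lemma 6, the fraction of women with $\nu_t(w)=\bar\nu(w)$ is $r(\bar\nu)/r(\nu_t)+\tilde O(n^{-1/2})$.

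Finally, $\bar\nu$ and $\mu^W$ differ on a fraction at most $r(\bar\nu)-a$ of the women. ∎

## 4. The lattice is close to a chain

Define the *height* of a stable matching by $h(\mu)=a/r(\mu)\in(0,1]$. It is increasing on $\mathcal M$. Recall that $\varepsilon=n^{-1/14}$, so $n^{-1/2}=\varepsilon^7$.

**Proposition 10.** With probability $1-\tilde O(\varepsilon^2)$, all of the following hold.

- (i) $D(\mu)=h(\mu)+\tilde O(\varepsilon)$ for every stable $\mu$.
- (ii) $h(\bigvee_i\mu_i)=\max_ih(\mu_i)+\tilde O(\varepsilon)$ for every nonempty family of stable matchings.
- (iii) $\frac1n\#\{w:h(\mu_w)\le z\}=z+\tilde O(\varepsilon)$ for every $z\in[0,1]$.

*Proof.* For $1\le\rho\le1/\varepsilon$, let $\lambda_\rho$ be the join of $\mu^M$ and all stable $\mu$ with $r(\mu)\ge\rho$. The main point is that this large join still has $r(\lambda_\rho)\ge\rho-2\varepsilon$.

By Lemmas 5 and 6, q.s. $r(\mu^M)>1/\varepsilon$. Let $\nu^\rho$ be the last $\nu_t$ with $r(\nu_t)\ge\rho$, or $\mu^M$ if there is none. Then $\nu^\rho\le\lambda_\rho$. Either $\nu^\rho=\bar\nu$, or the next matching in the run has $r<\rho$. So (P3) and Lemma 6 give, q.s.,
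$$\rho\le r(\nu^\rho)\le\max(\rho,r(\bar\nu))+\tilde O(\rho^2n^{-1/2}).\tag{11}$$

Next we bound $\mathbb Er(\lambda_\rho)$ from below. The definition of $\lambda_\rho$ is symmetric in the women, so this expectation equals the expected rank of $g$'s partner in $\lambda_\rho$. Q.s., that man is her partner in some stable $\mu$ with $r(\mu)\ge\rho$. By the Fact and the monotonicity of $N_g$, he is among her first $N_g(\mu)$ proposers. By Lemmas 4(b) and 6, q.s. $N_g(\mu)\le j_\rho$ for a deterministic integer $j_\rho=n/\rho+\tilde O(\sqrt n)$. Also $j_0\le j_\rho$ q.s. Now (9) and Lemma 8 give
$$\mathbb Er(\lambda_\rho)\ge\mathbb E\frac{n+1}{\min(K,j_\rho)+1}-O(1/n)\ge\mathbb E\max(\rho,r(\bar\nu))-\tilde O(\rho^2n^{-1/2}).$$

Comparing with (11), the nonnegative variable $r(\nu^\rho)-r(\lambda_\rho)$ has mean $\tilde O(\varepsilon^5)$. It exceeds $\varepsilon$ with probability $\tilde O(\varepsilon^4)$. Take a union bound over the at most $\varepsilon^{-2}$ points $1,1+\varepsilon,1+2\varepsilon,\dots$ of $[1,1/\varepsilon]$. Since $r(\lambda_\rho)$ is nondecreasing in $\rho$, with probability $1-\tilde O(\varepsilon^2)$ we have
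$$r(\lambda_\rho)\ge\rho-2\varepsilon\qquad\text{for all }\rho\in[1,1/\varepsilon].\tag{12}$$
By Lemma 8 and Markov's inequality, we may also assume $r(\bar\nu)\le a+\varepsilon$. We assume all the q.s. events above as well, including $a=\tilde O(1)$.

For $\rho\in[a,1/\varepsilon]$, both $r(\nu^\rho)$ and $r(\lambda_\rho)$ are now $\rho+O(\varepsilon)$. Lemma 9 and (10) give
$$D(\lambda_\rho)=a/\rho+O(\varepsilon).\tag{13}$$

*(i).* If $\rho=r(\mu)\le1/\varepsilon$, then $\mu\le\lambda_\rho$, and (10), (12) and (13) give the claim. Otherwise $\mu\le\lambda_{1/\varepsilon}$, so both $D(\mu)$ and $h(\mu)$ are $\tilde O(\varepsilon)$.

*(ii).* Put $\rho=\min(1/\varepsilon,\min_ir(\mu_i))$. The join is at most $\lambda_\rho$. By (12), its height is at most $a/(\rho-2\varepsilon)\le\max_ih(\mu_i)+\tilde O(\varepsilon)$. The lower bound is monotonicity.

*(iii).* A woman $w$ has her best stable partner in $\lambda_\rho$ if and only if $r(\mu_w)\ge\rho$. For $z\ge a\varepsilon$, apply (13) with $\rho=a/z$. Smaller $z$ follow by monotonicity. ∎

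## 5. Proof of Theorem 2

**The coupling.** By symmetry we may take $S$ to be a uniformly random $k$-set, independent of the market. Order the women by increasing $h(\mu_w)$. On the event of Proposition 10, part (iii) shows that the $i$th woman has $h(\mu_w)=i/n+\tilde O(\varepsilon)$.

Generate the positions of $S$ in this order as follows. Take uniform variables $U_1,\dots,U_k$, independent of each other, of the market, and of the variable $A$ from Lemma 5. Complete the set $\{\lceil nU_i\rceil\}$ uniformly at random to a $k$-set. Let $I$ be its largest element, and put $V=\max U_i$. Then $I/n\ge V$, and
$$\mathbb E[I/n-V]=\frac{k(n+1)}{(k+1)n}-\frac k{k+1}\le\frac1n.$$
Since $\mu_S=\bigvee_{w\in S}\mu_w$, Proposition 10(ii) gives a deterministic $\theta=\tilde O(\varepsilon)$, with $\theta\ge\varepsilon$, such that
$$\mathbb P\big(|a/R_W-V|>\theta\big)=\tilde O(\varepsilon^2).\tag{14}$$
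Lemmas 5 and 6 and Proposition 10(i) now give the coupling statement. Taking expectations gives the formulas for $\mathbb ED(\mu_S)$ and $\mathbb ER_M$, since $D$ and $R_M/n$ are bounded and $\mathbb EV=k/(k+1)$.

**The mean of $R_W$ for $k\ge2$.** We first bound the tail. Let $w\in S$ and $m=\mu^W(w)=\mu_S(w)$. Apply Lemma 4(a) to $\mu^W$, and its exchanged form to $\mu_S$. Q.s.,
$$\eta_{mw}=\tilde O(1/n),\qquad \xi_{mw}=\tilde O(1/R_W).$$
So if $R_W>\rho$, then each of two given women $w\in S$ has a man $m$ with $\eta_{mw}=\tilde O(1/n)$ and $\xi_{mw}=\tilde O(1/\rho)$. For one woman this has probability $\tilde O(1/\rho)$, by a union bound over $m$. The two events involve disjoint sets of scores, so they are independent. Hence
$$\mathbb P(R_W>\rho)=\tilde O(\rho^{-2}).$$
Likewise $\mathbb P(a/V>\rho)\le\mathbb Ea^2/\rho^2=\tilde O(\rho^{-2})$.

Let $\mathcal E$ be the event that $|a/R_W-V|\le\theta$ and $V\ge2\theta$. Since $k\ge2$, (14) gives $\mathbb P(\mathcal E^c)=\tilde O(\varepsilon^2)$. Splitting the tail integrals at $1/\varepsilon$ shows that $\mathcal E^c$ contributes $\tilde O(\varepsilon)$ to each of $\mathbb ER_W$ and $\mathbb E[a/V]$.

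On $\mathcal E$ we have $|R_W-a/V|\le2a\theta/V^2$. Also $\mathbb E[V^{-2};V\ge2\theta]=O(L)$, because $\mathbb P(V\le z)\le z^2$. Therefore
$$\mathbb ER_W=\mathbb Ea\cdot\mathbb E[1/V]+\tilde O(\varepsilon)=\frac k{k-1}H_n+\tilde O(\varepsilon).\qquad∎$$

## 6. Proof of Theorem 1

Put $\widehat R=\max(B,nU/A)$. Then
$$\mathbb P(\widehat R\le\sigma)=\mathbb P(B\le\sigma)\,\mathbb E\min(1,\sigma A/n).\tag{15}$$

### 6.1 The range $n^{2/3}\le\sigma\le n$

By Lemma 4(b), the event $\{R_M\le\sigma\}$ is q.s. sandwiched between the events $\{N_g(\mu_g)\le\sigma^\pm\}$, for integers $\sigma^\pm=\sigma\pm\tilde O(\sqrt\sigma)$. Q.s. $j_0\le\sigma^-$. So (8), Lemma 8 and Lemma 5 give
$$\mathbb P(R_M\le\sigma)=\mathbb E\min(1,\sigma/K)+\tilde O(\sqrt\sigma/n)=\mathbb E\min(1,\sigma A/n)+\tilde O(\sqrt\sigma/n+\sigma n^{-3/2}).$$
Since $B\le\sigma$ q.s., this proves (1) in this range.

### 6.2 The range $1\le\sigma\le n^{2/3}$

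Put $t=\lfloor n\sigma\rfloor$, counting proposals from the start of phase 1. Q.s. the run lasts longer than $t$, because $n/s(\bar\nu)=\tilde O(1)$.

Q.s., each man makes $\tilde O(\sigma)$ of the first $t$ proposals. In phase 1 this follows from Lemma 4(c) for $\mu^M$. In phase 2 it follows from Lemmas 4(c) and 7, because $s(\nu_t)\le\sigma$.

Reveal the men's lists as they are used. While the bound just stated holds, each proposal goes to a given woman with conditional probability at most $2/n$. So q.s. each woman receives $\tilde O(\sigma)$ of the first $t$ proposals.

Let $M$ be the number of these proposals received by $g$, and put $M'=M\mathbf 1_{\{b\le\sigma\}}$. By the Fact, $R_M\le\sigma$ if and only if $b\le\sigma$ and $g$'s favourite proposer is among her first $M$. So (8) and Lemma 8 give
$$\mathbb P(R_M\le\sigma)=\mathbb E[M'/K]=\frac1n\mathbb E[M'a]+\tilde O(\sigma n^{-3/2}).\tag{16}$$

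**Step 1: the mean of $M'$.** By symmetry, $\mathbb E[j_0;b\le\sigma]=\mathbb E[b;b\le\sigma]$. A phase-2 proposal among the first $t$ goes to $g$ with conditional probability $(1+\tilde O(\sigma/n))/n$, unless the proposer has already tried her. Q.s. that exception covers at most $M\cdot\tilde O(\sigma)=\tilde O(\sigma^2)$ steps. Summing conditional probabilities gives
$$\mathbb E[M-j_0;b\le\sigma]=\mathbb E[\sigma-b;b\le\sigma]+\tilde O(\sigma^2/n).$$
Hence
$$\mathbb EM'=\sigma\,\mathbb P(b\le\sigma)+\tilde O(\sigma^2/n).\tag{17}$$

**Step 2: decoupling $a$ from $M'$.** Stop the run after $\max(t,nb)$ proposals, or at its end if that is earlier. Let $\nu$ be the matching of Lemma 7 at that time, and let $P_w$ be the set of men who have proposed to $w$. Q.s., $p=\max_w|P_w|=\tilde O(\sigma)$.

Let $\mathcal F$ be generated by all the men's lists, the sets $P_w$, and each woman's ranking of her set $P_w$. It determines $M'$. Given $\mathcal F$, the women's lists are independent and uniform subject to these partial rankings. We claim that
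$$\mathbb E\big|\mathbb E[a\mid\mathcal F]-H_n\big|=\tilde O(\sigma/n).\tag{18}$$

Condition on $\mathcal F$ and run women-proposing DA, revealing the women's lists from the top. It takes $na$ steps. Call a man *new* if he has not yet received a proposal in this second process. Just before step $i$, let

- $u_i$ be the number of new men;
- $w_i$ be the proposer, and $d_i$ her number of earlier proposals;
- $m_i$ be her favourite untried man in $P_{w_i}$.

A woman is never rejected by a stable partner, so $w_i$ has not yet tried $\nu(w_i)\in P_{w_i}$. Thus $m_i$ exists, and she weakly prefers him to $\nu(w_i)$. He proposed to her in the rejection run, so Lemma 7 gives
$$w_i\in\{\nu(m_i),\operatorname{next}_\nu(m_i)\}.\tag{19}$$

Her next choice is any given untried man outside $P_{w_i}$ with probability $1/(n-d_i)$. It is $m_i$ with probability at most $p/(n-d_i)$. It cannot be any other member of $P_{w_i}$. Let $I_i$ indicate that step $i$ reaches a new man. Then
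$$\mathbb P(I_i=1\mid\mathcal F,\text{past})\le\frac{u_i+p\,\mathbf 1_{\{m_i\text{ new}\}}}{n-d_i}.$$

Let $d$ be the largest rank of a woman's partner in $\mu^W$, so that q.s. $d=\tilde O(1)$. By (19), each man equals $m_i$ for at most $2d$ steps. While the $j$th-last man to be reached is still new, $u_i\ge j$. Therefore
$$\sum_i\frac{\mathbf 1_{\{m_i\text{ new}\}}}{u_i}\le2dH_n.$$
On the other hand, $\sum_iI_i/u_i=H_n$ identically. Taking conditional expectations gives
$$H_n\le\mathbb E\Big[\frac{na+2pdH_n}{n-d+1}\,\Big|\,\mathcal F\Big]=\mathbb E[a+\delta\mid\mathcal F],$$
where $\delta\ge0$ and $\mathbb E\delta=\tilde O(\sigma/n)$. So the negative part of $\mathbb E[a\mid\mathcal F]-H_n$ has mean $\tilde O(\sigma/n)$. Since $\mathbb Ea\le H_n$, the positive part has no larger mean. This proves (18).

**Step 3: conclusion.** Since $M'=\tilde O(\sigma)$ q.s., (16)–(18) give
$$\mathbb P(R_M\le\sigma)=\frac\sigma n\Big(H_n\,\mathbb P(b\le\sigma)+\tilde O(\sigma/n+n^{-1/2})\Big).$$
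By Lemma 5 and the bounded density of $B$, we have $\mathbb P(b\le\sigma)=\mathbb P(B\le\sigma)+\tilde O(n^{-1/2})$. Also $\sigma A/n\le1$ q.s. Comparing with (15) proves (1).

### 6.3 Moments

For $q\in\{1,2\}$ and a positive variable $Z$,
$$\mathbb E(n/Z)^q=qn^q\int_0^\infty\sigma^{-q-1}\,\mathbb P(Z\le\sigma)\,d\sigma.$$
Apply this to $R_M$ and to $\widehat R$. The range $\sigma<1$ contributes negligibly to the difference, because $\mathbb P(\widehat R\le\sigma)\le(1-e^{-\sigma})^n$. So does the range $\sigma>n$, because $\widehat R\le n$ q.s. Thus (1) gives
$$\mathbb E(n/R_M)^q=\mathbb E(n/\widehat R)^q+\tilde O(n^{q-4/3}).$$

Q.s. $AB\le n$. On that event, integrating $n/\widehat R=\min(n/B,A/U)$ over $U$ gives
$$\mathbb E[n/\widehat R\mid A,B]=A\ln\frac{en}{AB},\qquad \mathbb E[(n/\widehat R)^2\mid A,B]=\frac{2nA}B-A^2.$$
By Lemma 6, q.s. $R_W=(1+\tilde O(n^{-1/2}))\,n/R_M$. This proves the first equality in (2). It also gives $\mathbb ER_W^2\sim2nH_n\,\mathbb E[1/B]\sim2n$, and hence $\operatorname{Var}R_W\sim2n$.

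Finally, put $v=\operatorname{Var}A$. Taylor expansion about $H_n$, on the q.s. event $A\ge0.9L$, gives
$$\mathbb E[A\ln A]=H_n\ln H_n+\frac v{2H_n}+O(L^{-2}),\qquad H_n\,\mathbb E\ln B=H_n\ln H_n-\frac v{2H_n}+O(L^{-2}).$$
The variance terms cancel, which gives the second equality in (2). ∎

## 7. Proof of Theorem 3

### 7.1 The expected size of the residual core

Fix $k$. By symmetry and (4),
$$\mathbb E|\mathcal C_S|=\mathbb E\sum_{\mu\in\mathcal M}\binom{nD(\mu)}k\Big/\binom nk=\mathbb E\sum_{\mu\in\mathcal M}D(\mu)^k+O(L).$$

Consider the event that the conclusions of Proposition 10 and Lemma 6 hold and that $|a-L|\le2\sqrt L$. By Lemma 5, it fails with probability $O(e^{-\sqrt L})$. By Cauchy–Schwarz and (4), its complement contributes $O(nLe^{-\sqrt L/2})=o(n)$ to the expectation of any sum of bounded terms over $\mathcal M$.

Put $v(\mu)=XL/n$. On this event, uniformly in $\mu$, we have $v\le2$ and $D(\mu)=(1+o(1))v+\tilde O(\varepsilon)$. The terms with $v<L^{-2}$ contribute $o(n)$, by (4). Therefore $\mathbb E|\mathcal C_S|=(1+o(1))J+o(n)$, where
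$$J=\mathbb E\sum_{\mu\in\mathcal M}v^k\mathbf 1_{\{L^{-2}\le v\le2\}}=n!\int_{[0,1]^n}v^k\mathbf 1_{\{L^{-2}\le v\le2\}}\prod_{j=1}^n\Big(\int_0^1f_j(y)\,dy\Big)\,dx.$$

We evaluate $J$ by the method of [10]. On the domain of integration, $X\ge n/L^3$. Put $X_2=\sum x_i^2\le X$. For $y\le L^2/X$,
$$f_j(y)=e^{-(X-x_j)y}\big(1-X_2y^2/2+\tilde O(n^{-2})\big),$$
and larger $y$ contribute negligibly. Hence
$$\int_0^1f_j=\frac1X\exp\Big(\frac{x_j}X-\frac{X_2}{X^2}+\tilde O(n^{-2})\Big),\qquad \prod_j\int_0^1f_j=(1+o(1))X^{-n}e^{1-nX_2/X^2}.$$

Write $x=Xz$ with $z$ in the unit simplex. Lebesgue measure becomes $X^{n-1}dX/(n-1)!$ times the uniform law of $z$. So
$$J=(1+o(1))\,n\int_{L^{-2}}^2v^{k-1}\,\mathbb E\Big[e^{1-n\sum z_i^2};\ \max_iz_i\le\frac L{vn}\Big]\,dv.$$
The vector $z$ is distributed as $n$ independent exponentials divided by their sum. Thus $n\sum z_i^2\to2$ and $n\max z_i/L\to1$ in probability. By bounded convergence,
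$$\frac Jn\to e^{-1}\int_0^1v^{k-1}\,dv=\frac1{ek}.$$

### 7.2 The probability that the residual core is a singleton

Exchange the sexes, so that $S$ is a set of men. By symmetry take it uniformly random. The residual core now consists of the stable matchings that agree with $\mu^M$ on $S$. It is a singleton exactly when the pointer graph of $\mu^M$ has no cycle inside $T=S^c$. This follows from the description of covering relations in Section 2; see also [9, §3.1].

Condition on the proposals of men-proposing DA and on the scores that the women give their proposers. Relabel so that $\mu^M$ is the identity. By Lemmas 4–6, q.s. every agent takes part in $\tilde O(1)$ proposals and $n/Y=\tilde O(1)$. Put $p_j=y_j/Y=\tilde O(1/n)$, and write $p(S)=\sum_{j\in S}p_j$.

The women's unrevealed scores and the remainders of the men's lists are independent and uniform. So the pointers are independent. Let $P_{ij}=\mathbb P(\operatorname{next}(i)=j)$.

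If $i$ proposed to $j$, which includes the case $i=j$, then $P_{ij}=0$. Otherwise $P_{ij}=y_j\,\mathbb E[1/(1+W)]$, where $W$ is a sum of independent indicators with mean $\omega=Y-\tilde O(1)$. Now
$$\frac1{1+\omega}\le\mathbb E\frac1{1+W}=\int_0^1\mathbb Ez^W\,dz\le\int_0^1e^{-\omega(1-z)}\,dz\le\frac1\omega.$$
So in this case $P_{ij}=p_j(1+\tilde O(1/n))$. The probability that a given man has no pointer is at most $e^{-Y+\tilde O(1)}\le e^{-\sqrt n}$.

Write $P=\mathbf 1p^{\top}+\Gamma$. These estimates show that:

- $\Gamma_{jj}=-p_j$;
- $\sum_i|\Gamma_{ij}|=\tilde O(p_j)$, so $\Gamma$ has operator norm $\tilde O(1/n)$ on $\ell^1$;
- every row sum of $\Gamma$ is $O(e^{-\sqrt n})$.

Distinct cycles of a pointer graph are disjoint. So inclusion–exclusion over cycles, a form of the matrix-tree theorem, shows that the probability of no cycle inside $T$ is
$$\det(I-P_T)=\det(I-\Gamma_T)\,\big(1-p_T^\top(I-\Gamma_T)^{-1}\mathbf 1\big).$$
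Here the subscript denotes restriction to $T$.

For the first factor, the trace expansion gives
$$\ln\det(I-\Gamma_T)=-\operatorname{tr}\Gamma_T+\tilde O(1/n)=1-p(S)+\tilde O(1/n).$$
For the second factor, write $(I-\Gamma_T)^{-1}\mathbf 1=\mathbf 1+(I-\Gamma_T)^{-1}\Gamma_T\mathbf 1$. The row and column bounds give $\|\Gamma_T\mathbf 1\|_1=\tilde O(p(S))+O(ne^{-\sqrt n})$. Since $\max p_j=\tilde O(1/n)$, we obtain
$$\det(I-P_T)=\big(1+\tilde O(1/n)\big)\,p(S)\,e^{1-p(S)}+\tilde O(e^{-\sqrt n}).$$

Finally, average over $S$. The variable $p(S)$ has mean $k/n$, is always $\tilde O(k/n)$, and has standard deviation $\tilde O(\sqrt k/n)=\tilde O(n^{-1/2})$. Therefore
$$\mathbb E\big[p(S)e^{1-p(S)}\big]=\big(1+\tilde O(n^{-1/2})\big)\frac kn\,e^{1-k/n}.\qquad∎$$
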